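\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Eis}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\title{The second-order term in bipartizing fullerenes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is known that deleting at most $\sqrt{12n/5}$ edges suffices to make a fullerene graph on $n$ vertices bipartite.
For every large even $n$, we determine the number of edges needed in the worst case up to an additive error $O(n^{1/16})$.
For most $n$, it is smaller than $\sqrt{12n/5}$ by an explicit term of order $n^{1/10}$.
\end{abstract}

\section{Introduction}

{\em Fullerenes} are closed cages of carbon atoms, the first of which, $C_{60}$, was discovered by Kroto et al.~\cite{KHBCS}.
They are modelled by {\em fullerene graphs}, the cubic $3$-connected plane graphs whose faces are pentagons and hexagons.
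Such a graph has an even number of vertices and twelve pentagons, so it is never bipartite.
Do\v{s}li\'c~\cite{D} proposed its distance from bipartiteness as an indicator of the stability of the molecule.

For a fullerene graph $H$, let $b(H)$ be the least number of edges whose deletion leaves a bipartite graph.
Let $B(n)$ be the maximum of $b(H)$ over the fullerene graphs with $n$ vertices.
Do\v{s}li\'c and Vuki\v{c}evi\'c~\cite{DV} expressed $b(H)$ through distances in the dual graph.

\begin{theorem}\label{thm-dv}
For a fullerene graph $H$, the number $b(H)$ is the minimum, over all partitions of the pentagons into six pairs,
of the sum of the dual distances within the pairs.
\end{theorem}

They conjectured that $B(n)\le\sqrt{12n/5}$. Dvo\v{r}\'ak, Lidick\'y and \v{S}krekovski~\cite{DLS} proved that $B(n)=O(\sqrt n)$,
and Faria, Klein and Stehl\'{\i}k~\cite{FKS} then settled the conjecture.

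\begin{theorem}\label{thm-fks}
A fullerene graph $H$ with $n$ vertices satisfies $b(H)\le\sqrt{12n/5}$, with equality if and only if $n=60k^2$ for an integer $k$
and $H$ has the full icosahedral symmetry.
\end{theorem}

Nicodemos and Stehl\'{\i}k~\cite{NS} extended this bound to cubic $3$-connected plane graphs with faces of length at most six.
These results do not say how close $B(n)$ is to $\sqrt{12n/5}$ for other values of $n$. The answer turns out to depend on the arithmetic of $n$.

Let $\mathcal Q$ consist of $0$ and of all integers $q\ge24$ other than $30$. A triple $(x,y,q)$ of integers is {\em admissible for $n$} if
$$x^2+3y^2=60n+4q,\qquad x\ge0,\qquad q\in\mathcal Q,\qquad q\le n.$$
Taking the maximum over the admissible triples, we define
$$\beta(n)=\max\left(\frac x5-2\sqrt{\frac q{315}}\right),\qquad h(n)=\sqrt{12n/5}-\beta(n).$$
Our main result replaces the bound of Theorem~\ref{thm-fks} by $\beta(n)$, and shows that the new bound is nearly attained for every large even $n$.

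\begin{theorem}\label{thm-main}
There is a constant $c$ such that every sufficiently large even $n$ satisfies $0\le h(n)\le cn^{1/8}$ and
$$\sqrt{12n/5}-h(n)-c\sqrt{h(n)}\ \le\ B(n)\ \le\ \sqrt{12n/5}-h(n).$$
\end{theorem}

We also find the typical order of the correction $h(n)$ and of the remaining error. In particular, the term $\sqrt{h(n)}$ is of the best possible order.

\begin{theorem}\label{thm-typical}
For every $\varepsilon>0$ there is $\lambda>1$ such that, for large $N$, all but at most $\varepsilon N$ even integers $n\in[N,2N]$ satisfy
$$n^{1/10}/\lambda\le h(n)\le\lambda n^{1/10}\quad\mbox{and}\quad n^{1/20}/\lambda\le\beta(n)-B(n)\le\lambda n^{1/20}.$$
\end{theorem}

We first strengthen the counting argument of~\cite{FKS} to show that a nearly extremal fullerene has nearly the shape of a regular icosahedron.
Following Thurston~\cite{T}, we describe such fullerenes by vectors of Eisenstein integers, with the number of vertices given by a Hermitian form.
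We then maximize $b(H)$ over these vectors.

\section{Proof of Theorem~\ref{thm-main}}

All implied constants are absolute. The {\em cost} of an admissible triple is $\sqrt{12n/5}-x/5+2\sqrt{q/315}$, so that $h(n)$ is the least cost.

\begin{lemma}\label{lemma-cost}
The cost of an admissible triple is $\Theta(y^2/\sqrt n+\sqrt q)$. For large $n$, admissible triples exist and $0\le h(n)=O(n^{1/8})$.
\end{lemma}
\begin{proof}
We have $0\le x\le8\sqrt n$, and the cost equals
$$\frac{3y^2-4q}{5(\sqrt{60n}+x)}+2\sqrt{\frac q{315}}.$$
The first claim follows, since $4q/(5\sqrt{60n})\le0.104\sqrt q$ and $2/\sqrt{315}>0.112$.
For the second one, we use the greedy choice of Bambah and Chowla~\cite{BC}. Take the largest even $x$ with $x^2\le60n$,
and then the least even $y\ge0$ with $x^2+3y^2\ge60n+124$. Then $q\ge31$, and both $y$ and $q$ are $O(n^{1/4})$.
\end{proof}

Let $\omega=e^{2\pi i/3}$, $\theta=\omega-\omega^2=i\sqrt3$ and $\Eis=\mathbb Z[\omega]$. The {\em units} are the sixth roots of unity.
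The {\em hexagonal norm} $\|\cdot\|$ on $\mathbb C$ has their convex hull as its unit ball. We measure area so that an equilateral triangle with side $1$ has area $1$.
Making each face of the dual of $H$ such a triangle gives a surface $S(H)$, which is flat except for twelve cone points of angle $5\pi/3$.

Let $I$ be the graph of the icosahedron. Let $Z$ be the space of all $z\in\mathbb C^{E(I)}$ such that
\begin{equation}\label{eq-face}
z_{e_0}+\omega z_{e_1}+\omega^2z_{e_2}=0
\end{equation}
for each face with edges $e_0,e_1,e_2$ in counterclockwise order, and let $\Lambda=Z\cap\Eis^{E(I)}$.
The three terms of (\ref{eq-face}) are the side vectors of a triangle. We can write $z_{e_j}=u+\omega^jv$, where $u$ is the mean of the three coordinates,
and the signed area of the triangle is then $|u|^2-|v|^2$. Let $A(z)$ be the sum of these twenty areas, and put
$$\alpha(z)=\frac1\theta\sum_ez_e,\qquad q(z)=|\alpha(z)|^2-15A(z),\qquad d_e(z)=\frac2{\sqrt3}\operatorname{Im}z_e.$$
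Adding a constant $t$ to all coordinates increases both $|\alpha(z)|^2$ and $15A(z)$ by $20\operatorname{Re}(\bar t\sum z_e)+300|t|^2$,
so it does not change the Hermitian form $q(z)$. Note also that $\sum_ed_e(z)=2\operatorname{Re}\alpha(z)$.

For $d\in\mathbb R^{E(I)}$, let $\mu(d)$ be the minimum $d$-weight of a perfect matching of $I$.
We call $z$ {\em $(k,\varepsilon)$-regular} if $|z_e-k\theta|\le\varepsilon k$ for all $e$, where $k>0$ is real.

\begin{lemma}\label{lemma-glue}
Let $z\in\Lambda$ be $(k,\varepsilon)$-regular, with $\varepsilon$ sufficiently small and $k$ sufficiently large.
Gluing the twenty triangles according to $I$ gives the surface of a fullerene graph $H_z$ with $A(z)$ vertices, and $b(H_z)=\mu(d(z))$.
\end{lemma}
\begin{proof}
Place the corners of the triangles in $\Eis$. The gluing maps preserve $\Eis$, so the triangular grid passes to a triangulation of the sphere with $A(z)$ faces.
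The angle at a vertex of $I$ is a multiple of $\pi/3$ close to $5\pi/3$. Hence these vertices have degree five and all others have degree six.
Let $P_v$ be the interior of the union of the five large triangles at a vertex $v$ of $I$.
Each ball of radius $3$ lies in some $P_v$, so the triangulation is simple and its dual is a fullerene graph.

For an edge $e=uv$ of $I$, we have $z_e=s\omega-t\omega^2$ with integers $s,t$ close to $k$, and $s+t=\|z_e\|=d_e(z)\in[1.99k,2.01k]$.
A grid path of this length joins $u$ to $v$ within a triangle at $e$, turning once near its centre.
Conversely, $P_u$ contains the ball of radius $1.4k$ around $u$, so the two halves of a shortest grid path from $u$ to $v$ lie in $P_u$ and in $P_v$.
Its midpoint $w$ is thus in a triangle at $e$. The function $\|\cdot-u\|$, computed in each triangle of $P_u$, is $1$-Lipschitz for the hexagonal length,
and similarly for $v$. Therefore the path has length at least $\|w-u\|+\|v-w\|\ge d_e(z)$.

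If $u$ and $v$ are non-adjacent, then $P_u\cap P_v=\emptyset$ and their distance is at least $2.8k$.
As $2.8+5\cdot1.99>6\cdot2.01$, an optimal pairing in Theorem~\ref{thm-dv} uses only edges of $I$.
\end{proof}

Next we show that all nearly extremal fullerenes arise in this way. The {\em refinement} of $H$ is the fullerene graph whose dual is obtained
from the dual of $H$ by cutting each triangle into four. We need two known results. The first is the dual form of \cite[Lemma 3.3]{FKS}.
The second follows from the formulas of Bornh\"oft, Brinkmann and Greinus~\cite{BBG}, and is stated in this form in \cite[Lemma 3.1]{NS}.

\begin{theorem}\label{thm-pack}
The refinement of a fullerene graph $H$ contains $2b(H)$ edge-disjoint, and hence vertex-disjoint, odd cycles.
\end{theorem}

\begin{theorem}\label{thm-iso}
If a cycle $C$ of a fullerene graph bounds a disc with $f$ faces, of which $p\le5$ are pentagons, then $|C|^2\ge8(6-p)(f-1)+(6-p)^2$.
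\end{theorem}

We call this disc the {\em inside} of $C$. Let $m(C)$ be the number of vertices in its interior, and let $\ell$ be the number of vertices of $C$ whose third edge is inside.
Euler's formula gives $2(f-1)=m(C)+\ell$ and $|C|=2\ell+6-p$. Thus Theorem~\ref{thm-iso} says that $\ell^2\ge(6-p)m(C)$, that is,
\begin{equation}\label{eq-growth}
\sqrt{m(C)+|C|}\ge\sqrt{m(C)}+\sqrt{6-p}.
\end{equation}

A sequence of fullerene graphs $H$ is {\em extremal} if their orders $n$ tend to infinity and $b(H)=(1-o(1))\sqrt{12n/5}$.
We write $k=\sqrt{n/60}$ and $\kappa=2k$, so the refinement $G$ of $H$ has $60\kappa^2$ vertices.

\begin{lemma}\label{lemma-cycles}
Every extremal sequence has a subsequence in which the pentagons of $G$ can be partitioned into classes of sizes $1$ and $5$ as follows.
Pentagons of one class are at dual distance $o(\kappa)$. For each class $U$, there are $(|U|+o(1))\kappa$ nested disjoint cycles
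whose insides contain exactly the pentagons of $U$. Cycles of different classes have disjoint insides.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the set of $2b(H)=(12-o(1))\kappa$ cycles from Theorem~\ref{thm-pack}.
Each has $p\in\{1,3,5\}$ pentagons inside, and any two insides are nested or disjoint. We begin with the count of~\cite{FKS}.
Give a cycle the weight $\sqrt{(6-p)/(5p)}$, and let $R_v$ be the total weight of the cycles enclosing the pentagon $v$.
Define $R_v(C)$ in the same way, using only $C$ and the cycles inside it. Then
\begin{equation}\label{eq-area}
m(C)+|C|\ge5\sum_vR_v(C)^2.
\end{equation}
Indeed, this follows by induction from (\ref{eq-growth}) and the triangle inequality, since $C$ contributes a vector of length $\sqrt{(6-p)/5}$ to $(R_v(C))_v$.
Summing over the outermost cycles gives $\sum R_v^2\le12\kappa^2$.
On the other hand, a cycle contributes $1$ to $\sum R_v$ if $p\in\{1,5\}$, and $3/\sqrt5>1$ if $p=3$.
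It follows that $\sum(R_v-\kappa)^2=o(\kappa^2)$ and that only $o(\kappa)$ cycles have $p=3$.
By (\ref{eq-area}) and the order of $G$, each outermost cycle satisfies $m(C)+|C|=(5p+o(1))\kappa^2$.

At most two sets $U$ of five pentagons are enclosed by cycles of $\mathcal C$. Consider one, and let $C_1,\ldots,C_t$ be its cycles, from the innermost one.
Passing to a subsequence, assume that $t=(5-5r+o(1))\kappa$ for some $r\in[0,1]$. Each $v\in U$ is then enclosed by $(r+o(1))\kappa$ cycles with $p=1$.
If $r=1$, the pentagons of $U$ can serve as classes of size one, as can the pentagons lying in no such set. Suppose that $r<1$.
It remains to show that $r=0$ and that the pentagons of $U$ are close together.

We know that $\sqrt{m(C_1)}\ge(5r-o(1))\kappa$ and $\sqrt{m(C_t)}\le(5+o(1))\kappa$.
By (\ref{eq-growth}), $\sqrt{m(C_j)}=5r\kappa+j+O(\eta\kappa)$ for all $j$, where $1/\kappa\le\eta=o(1)$.
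For $j=\lceil\sqrt\eta\,\kappa\rceil$, the average length of $C_1,\ldots,C_j$ is at most $(m(C_{j+1})-m(C_1))/j$. Hence one of them, say $C$, satisfies
$$|C|\le(10r+o(1))\kappa,\qquad m(C)=(25r^2+o(1))\kappa^2.$$

By Theorem~\ref{thm-dv}, the pentagons are paired by paths of total length $2b(H)$ in the dual of $G$.
Every cycle of $\mathcal C$ separates some pair. So each cycle is crossed exactly once, and each edge of the paths crosses a cycle.
The path crossing $C$ ends at some $v\in U$, and its part inside $C$ crosses only cycles enclosing $v$.
This part therefore consists of at most $(r+o(1))\kappa$ faces. Remove them from the inside of $C$ one by one, ending with $v$.
Each removal increases the length of the boundary by at most $4$.

The complement of the remaining region is connected, so the components of the region are discs, each with at most four pentagons.
If they have $f_j$ faces and boundary lengths $L_j\ge5$, then $L_j^2\ge16f_j-12$ by Theorem~\ref{thm-iso}, and thus $(\sum L_j)^2\ge16\sum f_j-12$.
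Since $\sum L_j\le(14r+o(1))\kappa$ and $\sum f_j\ge m(C)/2-O(\kappa)$, we obtain $196r^2\ge200r^2$. Hence $r=0$.

Finally, suppose that $v\in U$ has dual distance more than $s$ from the outside of $C$.
For $j=0,\ldots,s$, consider the faces at distance more than $j$ from $v$, and take their component containing the outside of $C$.
The boundaries of these components are $s+1$ nested disjoint cycles, so (\ref{eq-growth}) gives $s<\sqrt{m(C)+|C|}=o(\kappa)$.
As $|C|=o(\kappa)$, the pentagons of $U$ are at distance $o(\kappa)$ from each other.
\end{proof}

The next proof ends with a tiling by twelve pentagonal discs. Goedgebeur and McKay~\cite{GM} used exact tilings of this kind to find the smallest fullerenes with distant pentagons.

\begin{lemma}\label{lemma-stable}
Let $\varepsilon>0$. All but finitely many members of an extremal sequence have the form $H_z$ for a $(k,\varepsilon)$-regular $z\in\Lambda$.
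\end{lemma}
\begin{proof}
Suppose not. Pass to a subsequence of counterexamples that satisfies Lemma~\ref{lemma-cycles} with a fixed number of classes.
For each of its cycles $C$, let $\psi_C$ be the piecewise linear function on $S(G)$ equal to $0$ at the dual vertices inside $C$ and to $1$ at the others.
On each triangle at most one $\psi_C$ is non-constant, so their sum over a class is $1$-Lipschitz for the hexagonal length.
For the outermost cycle $C$ of a class $U$, let $O_U$ be the open disc where $\psi_C<1/2$.
Now scale $S(G)$ by $1/\kappa$, or equivalently $S(H)$ by $1/k$. The area becomes $60$, the discs $O_U$ are disjoint,
and the hexagonal distance from $U$ to the boundary of $O_U$ is at least $|U|-o(1)$.

We merge each class of size five into one cone point, by an operation from \cite[Section 2]{T}.
Given two cone points with curvatures $\gamma_1$ and $\gamma_2$, cut along a shortest geodesic between them.
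Insert two copies of a triangle with this base and with base angles $\gamma_1/2$ and $\gamma_2/2$, glued along their other sides.
This replaces the two points by one of curvature $\gamma_1+\gamma_2\le5\pi/3$. The inserted piece has diameter and area $o(1)$.
The hexagonal norm extends over it, as all curvatures are multiples of $\pi/3$.
We obtain a surface $S$ of area $60+o(1)$. Each $O_U$ now contains a single cone point, of angle $(6-p)\pi/3$ with $p=|U|$, at hexagonal distance at least $p-o(1)$ from its boundary.

In the cone of angle $(6-p)\pi/3$, the open hexagonal ball of radius $\rho$ around the apex consists of $6-p$ equilateral triangles with side $\rho$. We call it a {\em tile}.
Observe that if $v$ is the only cone point in an open disc $O$ and has hexagonal distance at least $\rho$ from its boundary,
then the tile of radius $\rho$ around $v$ embeds in $O$. Otherwise, let the tile grow until it first touches itself.
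Two of its radii then bound a flat geodesic digon in $O$, which is impossible by the Gauss--Bonnet formula.

Thus $S$ contains disjoint tiles of radii $p-o(1)$. Since $(6-p)p^2=5p$ for $p\in\{1,5\}$, they cover all of $S$ except for area $o(1)$.
No point of $S$ has Euclidean distance $\rho\ge10$ from the set of cone points. Indeed, the ball of radius $\rho-5$ around it would have area $o(1)$,
while the ball of radius $\rho+5$ would contain a tile. But $S$ has nonnegative curvature, so the area of a ball divided by its squared radius
is non-increasing in the radius (the Bishop--Gromov inequality, see \cite[Section 10.6]{BBI}).

Consider a Delaunay triangulation of $S$ with vertices at the cone points. We use the following facts from \cite[Section 2]{BS}.
Such a triangulation exists, and its faces are inscribed in immersed discs with no cone point in the interior.
It is characterized by the two angles opposite each edge having sum at most $\pi$, and it is unique if all these inequalities are strict.
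In our case there are at most twenty triangles, with sides at least $1/2$ and circumradii at most $10$.
Place them in $\mathbb C$ respecting the hexagonal norm. Along a subsequence, the gluing pattern is fixed and the triangles converge to non-degenerate ones.
These form a Delaunay triangulation of a surface $S_\infty$ of area $60$ with the same cone angles.

The piecewise affine homeomorphisms $S\to S_\infty$ change hexagonal lengths by a factor $1+o(1)$.
Applying the observation above to the images of the discs $O_U$, we find disjoint tiles of radii exactly $p$ in $S_\infty$.
They have total area $60$, so their closures cover $S_\infty$. At a boundary point of a tile, the full angle $2\pi$ is made up of angles $\pi$ and $2\pi/3$.
Hence either two sides or three corners meet there, and the sides are glued in pairs along their whole lengths.
Some class has size one, and by connectivity all tiles have side $1$. So no merging took place, and there are twelve pentagonal tiles, arranged as the faces of a dodecahedron.

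Joining the centres of adjacent tiles cuts $S_\infty$ into twenty equilateral triangles, arranged as in $I$, whose side vectors are unit multiples of $\theta$.
This is the unique Delaunay triangulation of $S_\infty$. Consequently $S(H)$ consists of twenty triangles with corners in $\Eis$, arranged as in $I$,
whose side vectors after a rotation by a unit are $k\omega^j(\theta+o(1))$ for $j=0,1,2$.
Writing them as $\omega^jz_{e_j}$ defines a $(k,o(1))$-regular $z\in\Lambda$ with $H=H_z$, a contradiction.
\end{proof}

We now describe $\Lambda$ explicitly. Let $\Omega=\{\infty\}\cup\mathbb Z_5$, and call the ten sets $\{\infty,j,j+1\}$ and $\{j,j+1,j+3\}$ {\em blocks}.
Each pair of elements lies in two blocks. Label the edges of $I$ by the thirty ordered pairs $ab$ of distinct elements of $\Omega$,
so that the faces read counterclockwise are $(ab,bc,ca)$, for both cyclic orders of each block $\{a,b,c\}$.
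These triangles do form an icosahedron: the edges around its vertices are the consecutive pairs in the cyclic sequences
$(\infty,j,j+1,j+3,j+4)$ and $(0,2,4,1,3)$ and in their reverses. The map $ab\mapsto ba$ is the central symmetry.

For $j\in\mathbb Z_5$, define $\varphi_j:\Omega\to\mathbb Z_3$ by
$$\varphi_j(\infty)=\varphi_j(j)=0,\qquad\varphi_j(j\pm1)=1,\qquad\varphi_j(j\pm2)=2.$$
Each pair is a level set $\varphi_j^{-1}(s)$ for exactly one $j$, and $\varphi_j^{-1}(s+1)$ consists of the two elements completing it to a block.
The permutations of $\Omega$ preserving the blocks form the rotation group $\Gamma\cong A_5$ of $I$.
It permutes the maps $\varphi_j$ up to additive constants. It is $2$-transitive on them and on $\Omega$, and transitive on the pairs $(\varphi_j,a)$ with $a\in\Omega$.

For $V\in\mathbb C^{\mathbb Z_5}$ and $W\in\mathbb C^\Omega$, let
$$X_{ab}=W_a+\sum_{j:\ \varphi_j(b)-\varphi_j(a)=2}V_j,\qquad z(V,W)_{ab}=\frac{\omega X_{ab}-\omega^2X_{ba}}\theta.$$
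The sum defining $X_{ab}$ always has two terms. Write $z(V,W)=\sum_jV_j\xi_j+\sum_aW_a\zeta_a$.
Then $\theta\xi_j$ equals $0$, $-\omega^2$ or $\omega$ on $ab$ according as $\varphi_j(b)-\varphi_j(a)$ is $0$, $1$ or $2$.
The vector $\theta\zeta_a$ equals $\omega$ on the edges $ab$, $-\omega^2$ on the edges $ba$, and $0$ elsewhere.

\begin{lemma}\label{lemma-param}
The space $Z$ consists of the vectors $z=z(V,W)$. They satisfy $\theta\alpha(z)=12\sum V_j+5\sum W_a$ and
\begin{align}
q(z)&=2\sum_{\{j,l\}}|V_j-V_l|^2+\frac53\sum_{\{a,b\}}|W_a-W_b|^2\label{eq-q}\\
&=\Big(10\sum|V_j|^2-2\Big|\sum V_j\Big|^2\Big)+\Big(10\sum|W_a|^2-\frac53\Big|\sum W_a\Big|^2\Big).\nonumber
\end{align}
The lattice $\Lambda$ consists of the vectors $z(V,W)$ such that $V$ and $W$ have entries in $\Eis$ and
\begin{equation}\label{eq-cong}
W+\sum_jV_j\varphi_j\quad\mbox{is constant modulo $\theta$.}
\end{equation}
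\end{lemma}
\begin{proof}
On each face, $\theta\xi_j$ and $\theta\zeta_a$ are either constant or a cyclic shift of $(0,-\omega^2,\omega)$. So they satisfy (\ref{eq-face}),
and the faces of the second kind have area $0$. The coordinate sums of $\xi_j$ and $\zeta_a$ are $12$ and $5$, and $\xi_j$ is constant on eight faces.
Hence $q(\xi_j)=48-15\cdot8/3=8$ and $q(\zeta_a)=25/3$.
By the transitivity of $\Gamma$, the inner product of two distinct generators depends only on their kinds.
Since $\sum\xi_j$ and $\sum\zeta_a$ are constant vectors, these products are $-2$ for two vectors $\xi$, $-5/3$ for two vectors $\zeta$, and $0$ otherwise.
This proves (\ref{eq-q}). This form has rank nine and its radical contains the constant vectors, so the vectors $z(V,W)$ span at least ten dimensions.
In a linear dependence among the twenty equations (\ref{eq-face}), the coefficients of adjacent faces have opposite cubes.
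As five faces surround each vertex, all coefficients vanish. Thus $\dim Z=10$.

If $z\in\Lambda$, then $X_{ab}=-\omega z_{ab}-\omega^2z_{ba}\in\Eis$, and so $V_{b-1}-V_{b+2}=X_{\infty,b+1}-X_{\infty,b}\in\Eis$ for $b\in\mathbb Z_5$.
Adding $t$ to all entries of $V$ and $-2t$ to all entries of $W$ does not change $z$. We may therefore assume that $V$, and hence $W$, has entries in $\Eis$.
For such $V$ and $W$, we have $z\in\Lambda$ if and only if $X_{ab}\equiv X_{ba}\pmod\theta$ for all $ab$, which is (\ref{eq-cong}).
\end{proof}

In particular, $q$ is positive definite modulo the constant vectors, so
\begin{equation}\label{eq-close}
z_e=\theta\alpha(z)/30+O\big(\sqrt{q(z)}\big)\quad\mbox{for all $z\in Z$ and $e\in E(I)$.}
\end{equation}

\begin{lemma}\label{lemma-values}
The pairs $(\alpha(z),q(z))$ with $z\in\Lambda$ are exactly the pairs $(\alpha,q)\in\Eis\times\mathcal Q$ such that $q\equiv|\alpha|^2\pmod{30}$.
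\end{lemma}
\begin{proof}
Let $z=z(V,W)\in\Lambda$ as in Lemma~\ref{lemma-param}. By (\ref{eq-cong}), $\sigma=\sum W_a/\theta$ belongs to $\Eis$.
Consequently, the residues of the entries of $W$ modulo $\theta$ have multiplicities $(6)$, $(4,1,1)$, $(3,3)$ or $(2,2,2)$; we call this the {\em type} of $W$.
Moreover, $\alpha(z)=5\sigma-4\theta\sum V_j\in\Eis$. The area $A(z)$ is an integer, and (\ref{eq-q}) gives $q(z)\equiv|\sigma|^2\equiv|\alpha(z)|^2\pmod2$.
Thus $q(z)\equiv|\alpha(z)|^2\pmod{30}$, and in particular $q(z)\not\equiv2\pmod3$.

Let $M$ be the circulant matrix with first row $(0,1,-1,-1,1)$. By (\ref{eq-cong}), $W$ is constant modulo $\theta$ if and only if $MV\equiv0$.
Since $(M^2V)_j=5V_j-\sum_lV_l$, this holds if and only if $V$ is constant modulo $\theta$.
In that case, the first term of (\ref{eq-q}) is $0$ or at least $24$, and the second is $0$ or at least $25$.
Otherwise the terms are at least $8$ and $15$, and $q(z)\ne23$ by the congruence.

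Suppose that $q(z)=30$. Then $10\theta$ divides $\alpha(z)$, so $5\mid\sum V_j$ and $6\mid\sum W_a$.
Subtracting constants, we may assume that both sums vanish, and then $\sum|V_j|^2+\sum|W_a|^2=3$.
A nonzero vector with zero sum contributes at least $2$, so exactly one of $V$ and $W$ is zero.
The other is then constant modulo $\theta$ and contributes at least $5$, a contradiction. We conclude that $q(z)\in\mathcal Q$.

Conversely, let $(\alpha,q)$ be as in the statement. We claim that it suffices to find any $z\in\Lambda$ with $q(z)=q$.
We may multiply $V$ by $\omega$, multiply $W$ by $\omega$, or negate both, preserving (\ref{eq-cong}) and $q(z)$.
For each of the four types, we may also replace $W$ by a suitable permutation of $-W$.
These operations multiply the residues of $\alpha(z)$ modulo $5$ and modulo $2\theta$ by arbitrary independent units.
In $\Eis/5\cong\mathbb F_{25}$ and $\Eis/2\theta\cong\mathbb F_4\times\mathbb F_3$, the orbits of the units are determined by the norm modulo $5$ and modulo $6$, respectively.
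So we can achieve $\alpha(z)\equiv\alpha\pmod{10\theta}$. Adding a constant $t\in\Eis$ to $z$ changes $\alpha(z)$ by $-10\theta t$, and the claim follows.

In the examples, $W$ is listed up to order. If $V\equiv(1,1,1,0,0)$, then (\ref{eq-cong}) asks for the type $(3,3)$.
We may combine any $V$ and any $W$ from the following table, which also shows the corresponding terms of (\ref{eq-q}).
$$\begin{array}{lr|lr}
V&&W&\\\hline
(1,1,1,0,0)&12&(0,0,0,1,1,1)&15\\
(1,1,1,0,1-\omega)&18&(0,0,0,1,1,\omega)&25\\
(1,1,\omega,0,0)&24&(0,0,0,1,\omega,\omega^2)&30\\
(1,\omega,\omega^2,0,0)&30&(0,0,0,1,1,-2\omega)&40\\
(1,1,1,0,\theta)&36&&
\end{array}$$
Replacing two entries $0,1$ of $W$ by $1-\omega,\omega$ adds $30$ to $q(z)$.
For $s,t\in\Eis$, adding $\theta s,-\theta s$ to two equal entries of $V$ and $\theta t,-\theta t$ to the other two zeros of $W$ adds $60(|s|^2+|t|^2)$.
Every nonnegative integer has the form $x_1^2+3x_2^2+x_3^2+3x_4^2$ (see~\cite{R}), and so the form $|s|^2+|t|^2$.
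We thus obtain all $q\equiv3,1,0,4\pmod6$ starting from $27$, $37$, $42$ and $52$, respectively.
The remaining nonzero values are given below; in each row, $\sum V_j\varphi_j$ has the same type as $W$.
$$\begin{array}{l|l|l}
q&V&W\\\hline
24&(\theta,0,0,0,0)&0\\
25&0&(\theta,0,0,0,0,0)\\
28&(1,0,0,0,0)&(0,0,1,1,-\omega,-\omega)\\
31&(1,1,-\omega,-\omega,0)&(0,0,0,0,1,-\omega)\\
34&(1,-\omega,0,0,0)&(0,0,1,1,-\omega,-\omega)\\
36&(\theta,\theta,0,0,0)&0\\
40&0&(\theta,\theta,0,0,0,0)\\
46&(1,1-\omega,0,0,0)&(0,0,1,1,-\omega,-\omega)
\end{array}$$
This covers all $q\in\mathcal Q$ with $q\not\equiv2\pmod3$.
\end{proof}

It remains to compare $q(z)$ with the weight of a matching. For $d\in\mathbb R^{E(I)}$, put $\Delta(d)=\sum_ed_e-5\mu(d)$.
The {\em star} of a vertex of $I$ is the indicator vector of its five edges. The twelve stars are independent, since $I$ is connected and not bipartite.
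Let $\Pi$ be the orthogonal projection onto the $18$-dimensional complement of their span.
The function $\Delta$ is subadditive and positively homogeneous, and $\Delta(d)=\Delta(\Pi d)$.

\begin{lemma}\label{lemma-match}
The map $z\mapsto\Pi d(z)$ is a real-linear bijection from $Z$ modulo constants to the image of $\Pi$.
Furthermore, $\Delta(d(z))\ge\sqrt{20q(z)/63}$ for all $z\in Z$.
\end{lemma}
\begin{proof}
By (\ref{eq-q}), $Z$ modulo constants is the $q$-orthogonal sum of the real spans of the following four families. Here $|\cdot|$ is the Euclidean norm.
$$\begin{array}{l|cccc}
\mbox{generators } z&\theta\xi_j&3\xi_j&\theta\zeta_a&3\zeta_a\\\hline
\mbox{dimension of the span}&4&4&5&5\\
q(z)&24&72&25&75\\
|\Pi d(z)|^2&24/5&24&5&10
\end{array}$$
Let us verify the last row. The stabilizer of $\varphi_j$ has order $12$ and is transitive on the vertices of $I$, so in the first two columns $\Pi$ just subtracts the mean.
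The vector $d(\theta\xi_j)$ is the indicator of $24$ edges, and $d(3\xi_j)$ takes each of the values $\pm1$ on twelve of them and is zero elsewhere.
The vector $d(\theta\zeta_a)$ is the indicator of a $10$-cycle missing two antipodal vertices.
Subtract a quarter of each star on the cycle and add a quarter of the other two. The result is orthogonal to all stars, and its nonzero entries are twenty numbers $\pm1/2$.
Finally, $d(3\zeta_a)$ alternates between $1$ and $-1$ on this cycle and is zero elsewhere, so it is fixed by $\Pi$.

The images of the first and third families are even under $ab\mapsto ba$, and the other two are odd.
Each family of images sums to zero. As in Lemma~\ref{lemma-param}, the transitivity of $\Gamma$ shows that the four images are mutually orthogonal,
and that $|\Pi d(z)|^2$ is proportional to $q(z)$ on each span. This proves the first claim.
If $\Pi_1,\ldots,\Pi_4$ are the orthogonal projections onto the four images, then $q(z)=\nu(d(z))^2$ for the seminorm $\nu$ given by
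$$\nu(d)^2=5|\Pi_1d|^2+3|\Pi_2d|^2+5|\Pi_3d|^2+\tfrac{15}2|\Pi_4d|^2.$$

Write $\partial U$ for the set of edges leaving a vertex set $U$. By a theorem of Edmonds~\cite{E}, the perfect matching polytope consists of the nonnegative vectors
with sum $1$ at each vertex and with sum at least $1$ on $\partial U$ for each odd $U$. In $I$ it suffices to take $|U|\in\{3,5\}$.
By linear programming duality, $d$ is a combination of the stars, of the vectors $\one_{\partial U}$ and of the vectors $\one_e$,
with coefficients $r_v$, $y_U\ge0$ and $s_e\ge0$ such that $\mu(d)=\sum r_v+\sum y_U$.
Then $\Delta(d)=\sum y_U(|\partial U|-5)+\sum s_e$.

If $U$ spans a triangle, then $|\partial U|=9$. Otherwise $|\partial U|\ge11$, because five vertices of $I$ span at most seven edges.
Let $\mathcal G$ be the finite set of the vectors $\Pi\one_e$ and $\Pi\one_{\partial U}/(|\partial U|-5)$. We have shown that
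\begin{equation}\label{eq-comb}
\Pi d=\sum_{g\in\mathcal G}\lambda_gg,\qquad\lambda_g\ge0,\qquad\sum_{g\in\mathcal G}\lambda_g=\Delta(d).
\end{equation}
It thus suffices to check that $\nu(g)^2\le63/20$ for all $g\in\mathcal G$. By edge-transitivity, $|\Pi_j\one_e|^2$ is the rank of $\Pi_j$ divided by $30$. Hence
\begin{equation}\label{eq-edge}
\nu(\one_e)^2=\frac{5\cdot4+3\cdot4+5\cdot5+\frac{15}2\cdot5}{30}=\frac{63}{20}.
\end{equation}
If $|\partial U|\ge11$, then $\nu(\one_{\partial U})^2\le\frac{15}2|\partial U|<\frac{63}{20}(|\partial U|-5)^2$.
If $U$ spans a triangle, subtracting half of each of its three stars gives $\nu(\one_{\partial U})^2\le\frac{15}2(\frac94+3)<\frac{63}{20}\cdot4^2$.
\end{proof}

\begin{lemma}\label{lemma-attain}
For every pair $(\alpha,q)$ as in Lemma~\ref{lemma-values}, there is $z\in\Lambda$ with $\alpha(z)=\alpha$, $q(z)=q$ and $\Delta(d(z))\le\sqrt{20q/63}+O(q^{1/4})$.
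\end{lemma}
\begin{proof}
The first claim of Lemma~\ref{lemma-match} implies that $\Delta(d(z))=O(\sqrt{q(z)})$ on $Z$. By Lemma~\ref{lemma-values}, we may thus assume that $q$ is large.

Let $e$ be the edge $\infty0$. The map $z\mapsto(\alpha(z),\Pi d(z))$ is a linear bijection from $Z$ onto the product of $\mathbb C$ and the image of $\Pi$,
and it maps the full lattice $\Lambda$ into $\Eis\times\mathbb Q^{30}$.
So we can fix $w\in60\Lambda$ such that $\alpha(w)=0$ and $\Pi d(w)$ is a positive multiple of $\Pi\one_e$.
As $\Delta(\one_e)=1$, (\ref{eq-edge}) gives $\Delta(d(w))=\sqrt{20q(w)/63}$. For $s,t\in\Eis$, let
$$u(s,t)=\theta s(\xi_1-\xi_4)+\theta t(\xi_2-\xi_3)\in\Lambda.$$
This vector has $\alpha(u(s,t))=0$ and $q(u(s,t))=60(|s|^2+|t|^2)$.
The rotation $a\mapsto-a$ fixes $e$ and hence $w$, while it negates $u(s,t)$. So $u(s,t)$ is $q$-orthogonal to $w$.

Choose bounded $s_0,t_0\in\Eis$ with $12s_0+5(t_0+1)\equiv\alpha\pmod{10\theta}$. Let $V=\theta(s_0,0,0,0,0)$, and let $W$ be
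$\theta(t_0,1,0,0,0,0)$ or $\theta(t_0,-\omega,-\omega^2,0,0,0)$. The two values of $q(z(V,W))$ are congruent to $q$ modulo $30$ and differ by $30$.
Taking the right one and adding a constant, we get $z_0\in\Lambda$ with $\alpha(z_0)=\alpha$, $q(z_0)=O(1)$ and $q(z_0)\equiv q\pmod{60}$.
By (\ref{eq-q}), $z_0$ is $q$-orthogonal to $u(s,t)$.

Let $j\ge0$ be the largest integer with $q(z_0+jw)\le q$. The difference $q-q(z_0+jw)$ is $O(\sqrt q)$.
It is divisible by $60$, since the form $q$ is integral on $\Lambda$ and $w\in60\Lambda$. Write it as $60(|s|^2+|t|^2)$.
Then $z=z_0+jw+u(s,t)$ has the required values of $\alpha$ and $q$, and subadditivity gives
$$\Delta(d(z))\le j\sqrt{20q(w)/63}+O(q^{1/4})\le\sqrt{20q/63}+O(q^{1/4}),$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The bounds on $h(n)$ are in Lemma~\ref{lemma-cost}. Let $(x,y,q)$ be an admissible triple of the least cost.
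By the same lemma, $q=O(h(n)^2)=o(n)$ and $y=o(\sqrt n)$. Since $x\equiv y\pmod2$, the number $\alpha=(x+y\theta)/2$ belongs to $\Eis$.
As $n$ is even, $|\alpha|^2=15n+q\equiv q\pmod{30}$. Let $z$ be given by Lemma~\ref{lemma-attain}; then $A(z)=n$.
We have $\alpha=(30+o(1))k$ for $k=\sqrt{n/60}$, so $z$ is $(k,o(1))$-regular by (\ref{eq-close}). Lemma~\ref{lemma-glue} gives
$$B(n)\ge b(H_z)=\frac{x-\Delta(d(z))}5\ge\frac x5-2\sqrt{\frac q{315}}-O(q^{1/4})\ge\beta(n)-O\big(\sqrt{h(n)}\big).$$

In particular, fullerene graphs attaining $B(n)$ form an extremal sequence. By Lemma~\ref{lemma-stable}, for large $n$ such a graph is $H_z$
for a $(k,\varepsilon)$-regular $z\in\Lambda$, where $\varepsilon$ is a small constant. Then $q(z)=O(\varepsilon^2k^2)$ is at most $n$.
Writing $\alpha(z)=(x+y\theta)/2$, we see from Lemma~\ref{lemma-values} that $(x,y,q(z))$ is admissible. By Lemmas~\ref{lemma-glue} and~\ref{lemma-match},
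\begin{equation}\label{eq-upper}
B(n)=\frac{x-\Delta(d(z))}5\le\frac x5-2\sqrt{\frac{q(z)}{315}}\le\beta(n).
\end{equation}
This completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-typical}}

Throughout this section, $N$ is large and $n$ ranges over the even integers in $[N,2N]$.

\begin{lemma}\label{lemma-few}
Let $1\le s\le t$. The number of $n$ with $h(n)\le t$ is $O(N^{3/4}t^{5/2})$. The number of those that also satisfy $\beta(n)-B(n)\le s$ is $O(N^{3/4}t^{3/2}s^2)$.
\end{lemma}
\begin{proof}
An admissible triple determines $n$. If its cost is at most $2t$, then Lemma~\ref{lemma-cost} gives $x=O(N^{1/2})$, $y=O(N^{1/4}t^{1/2})$ and $q=O(t^2)$. This proves the first claim.

For the second claim, take $z$ as in (\ref{eq-upper}), and write $q=q(z)$, $d=d(z)$ and $\Delta=\Delta(d)$.
The triple $(x,y,q)$ has cost at most $2t$, and $0\le\Delta-\sqrt{20q/63}\le5s$. It suffices to show that only $O(ts^2)$ values of $q$ can occur. By (\ref{eq-comb}),
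$$\sum_{\{g,g'\}}\lambda_g\lambda_{g'}\,\nu(g-g')^2=\Delta\sum_g\lambda_g\nu(g)^2-q\le\frac{63}{20}\Delta^2-q=O(\Delta s).$$
Since $\nu$ is a norm on the image of $\Pi$ and $2\sum_{\{g,g'\}}\lambda_g\lambda_{g'}\ge\Delta(\Delta-\max\lambda_g)$, we get $\Delta-\max\lambda_g=O(s)$.
So $\Pi d$ is within $\nu$-distance $O(s)$ of $\mathbb Rg$ for some $g\in\mathcal G$.
Hence $q=\ell^2+O(s^2)$, where $\ell=O(t)$ is the $\nu$-length of the $\nu$-orthogonal projection of $\Pi d$ to $\mathbb Rg$.
The vector $d$ is integral, and $g$ and $\nu^2$ are rational, so $\ell$ is an integer multiple of a positive constant depending only on $g$.
There are thus $O(t)$ choices of $\ell$.
\end{proof}

\begin{lemma}\label{lemma-many}
If $J$ is an integer with $6\le J\le N^{1/8}$, then $h(n)=O(J)$ for all but $O(N^{5/4}J^{-5/2})$ values of $n$.
\end{lemma}
\begin{proof}
We use the second moment method. Let $D=\lfloor\sqrt{15N}\rfloor$ and $L=\sqrt{JD}$. Choose a real point $(u,r)$ uniformly in $[D,2D]\times[0,4D]$,
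and put $w_j=r+2ju$ for the integers $j$ with $J\le j<2J$. For each integer $v\ge1$, define a function $F$ on the interval $(3(v-1)^2,3v^2]$
by $F(w)=3(2v-1)/J^2$ if $3v^2-w<J^2$, and $F(w)=0$ otherwise.
The intervals that can contain some $w_j$ have length $\Theta(L)$ and at least $J^2$, and $F$ has mean $1$ on each of them. Averaging over $r$ gives
$$\mathbb E\,F(w_j)=1+O(L/D),\qquad\mathbb E\,F(w_j)^2=O(L/J^2).$$
For $j\ne l$, the point $(w_j,w_l)$ is uniform in a parallelogram of area $8D^2|j-l|$ and perimeter $O(JD)$.
The function $F(w)F(w')$ is nonnegative and has mean $1$ on each product of two of the intervals.
The products meeting the boundary of the parallelogram have total area $O(JDL)$. Therefore
$$\mathbb E\,F(w_j)F(w_l)=1+O(JL/D).$$
By Chebyshev's inequality and $J^4\le D$, the probability that $\sum_jF(w_j)=0$ is $O(L/J^3+JL/D)=O(L/J^3)$.
So the sum vanishes on a set of measure $O(D^2L/J^3)=O(N^{5/4}J^{-5/2})$.

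Given $n$, write $15n=u_0^2+r_0$ with $u_0=\lfloor\sqrt{15n}\rfloor$. The unit squares $[u_0,u_0+1)\times[r_0,r_0+1)$ for different $n$ are disjoint and lie in our rectangle.
Thus for all but $O(N^{5/4}J^{-5/2})$ values of $n$, the square contains a point with $F(w_j)>0$ for some $j$. For the corresponding $v$, the integer
$$q=(u_0-j)^2+3v^2-15n=j^2+(3v^2-w_j)+(w_j-r_0-2ju_0)$$
lies between $J^2$ and $6J^2$. Hence $(2(u_0-j),2v,q)$ is admissible for $n$. As $v^2=O(JD)$, its cost is $O(J)$ by Lemma~\ref{lemma-cost}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-typical}]
By Lemma~\ref{lemma-many}, for a fixed $\tau\ge1$ only $O(\tau^{-5/2}N)$ values of $n$ satisfy $h(n)>\tau N^{1/10}$.
Choose $\tau$ so that this number is at most $\varepsilon N/2$. For the other values of $n$, Theorem~\ref{thm-main} gives $\beta(n)-B(n)\le c\sqrt\tau N^{1/20}$.
By Lemma~\ref{lemma-few}, only $O(\lambda^{-5/2}N)$ of them satisfy $h(n)<n^{1/10}/\lambda$, and only $O(\tau^{3/2}\lambda^{-2}N)$ of them satisfy $\beta(n)-B(n)<n^{1/20}/\lambda$.
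It remains to take $\lambda$ large in terms of $\tau$ and $\varepsilon$.
\end{proof}

Two questions remain open. Since Lemma~\ref{lemma-stable} uses compactness, we have no explicit value of $n$ from which Theorem~\ref{thm-main} holds.
Also, the maximal order of $h(n)$ lies between $n^{1/10}$ and $n^{1/8}$, and we could not determine it.
By Theorem~\ref{thm-main}, this is now purely a question about the form $x^2+3y^2$.
In view of Lemma~\ref{lemma-cost}, even $h(n)=o(n^{1/8})$ would imply that the gaps between the values of this form up to $X$ are $o(X^{1/4})$.
To our knowledge, no such improvement of the Bambah--Chowla bound is known.

\end{document}
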